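\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\coker}{\mathop{\rm coker}}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}
\title{Solvability and the numbers of subgroups of order prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the numbers of $p'$-subgroups of each isomorphism type determine whether a finite group is solvable if and
only if the prime $p$ is odd. Our example for $p=2$ is also a counterexample to Thompson's problem on element orders. It
is 168 times smaller than M\"uller's and is verified by hand. We use it to construct solvable and non-solvable groups
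whose conjugacy class sizes agree approximately, both in absolute value and modulo odd integers. We do not obtain exact
equality of class sizes.
\end{abstract}

\section{Introduction}
In \cite{pi} Piwek constructed a solvable and a non-solvable group with the same number of elements of each order. This
answered a question of Thompson \cite[Problem 12.37]{ko}. Piwek's groups have order $2^{365}3^{105}7^{104}$. M\"uller
\cite{mu} then found a pair of order $2^{13}3^47^3$, verified by computer. Counting elements of each order amounts to
counting cyclic subgroups, so cyclic subgroups do not detect solvability. On the other hand, by Hall's theorem \cite{ha},
solvability is detected by the orders of the $p'$-subgroups, taken for all primes $p$ together.

Here we decide what happens for a single prime.
\begin{theo}\label{main}
Let $p$ be a prime. The following statement holds if and only if $p$ is odd: if a finite group $H$ has as many
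$p'$-subgroups of each isomorphism type as some finite solvable group, then $H$ is solvable.
\end{theo}
For odd $p$ the proof is a parity argument. It depends on the classification of finite simple groups through a theorem of
Guralnick. For $p=2$ we give two explicit groups of order $$2^{10}3^37^2 = 1\,354\,752,$$ only one of them solvable. They
have equally many subgroups isomorphic to $C\times\Gamma$, for every cyclic 2-group $C$ and every group $\Gamma$ of odd
order (theorem \ref{pair}). The constructions of \cite{pi,mu} give such an equality for cyclic groups.

The analogue of Thompson's question for conjugacy classes asks whether the class sizes, counted with multiplicities,
determine solvability. It is listed as open in \cite[Section 3]{va}. The class sizes with multiplicities do determine
nilpotency \cite{chm}, while the set of class sizes does not determine solvability \cite{na}. We fall short of settling
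this question. What we prove (theorem \ref{cls}) is that the multiplicities for a solvable and a non-solvable group can be
arbitrarily close in relative terms, separately for every odd part of the class size. At the same time they can satisfy
congruences to any given odd modulus.

All groups below are finite. We write $C_n$ for the cyclic group and $D_n$ for the dihedral group of order $n$, and we put
$h_G(\Gamma) = |\Hom(\Gamma,G)|$.

\section{Counting homomorphisms}
Let $\cC$ be a class of groups closed under quotients. We call $G$ and $H$ {\em $\cC$-equivalent} if
$h_G(\Gamma) = h_H(\Gamma)$ for all $\Gamma\in\cC$. The next lemma is a standard inversion argument (cf. \cite{lo}).
\begin{lem}\label{inv}
Two groups are $\cC$-equivalent if and only if, for every $\Gamma\in\cC$, they have equally many subgroups isomorphic to
$\Gamma$.
\end{lem}
\begin{proof}
Let $i_G(\Gamma)$ be the number of injective homomorphisms $\Gamma\to G$. It equals $|Aut(\Gamma)|$ times the number of
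subgroups isomorphic to $\Gamma$. We have $h_G(\Gamma) = \sum_\Delta i_G(\Gamma/\Delta)$, summed over the normal subgroups
$\Delta$ of $\Gamma$. By induction on $|\Gamma|$, the restrictions of $h_G$ and $i_G$ to $\cC$ determine each other.
\end{proof}

Let $G$ and $H$ have the same order $N$. Embed both in the symmetric group $S_N$ by their regular actions, as in the
usual construction of Gassmann triples (see \cite{su}). Two free actions of a group on $N$ points are isomorphic. Hence
\begin{equation}\label{conj}
\begin{array}{c}
\mbox{every isomorphism between subgroups of $G$ or $H$}\\
\mbox{is conjugation by an element of $S_N$.}
\end{array}
\end{equation}
\begin{prop}\label{ext}
Let $G,H\subset S_N$ be $\cC$-equivalent groups of order $N$, and let $S_N$ act on a group $P$ by automorphisms. Then
$P\rtimes G$ and $P\rtimes H$ are $\cC$-equivalent.
\end{prop}
\begin{proof}
Let $\Gamma\in\cC$ and let $\rho$ be a homomorphism from $\Gamma$ to $G$ or to $H$. The number of its lifts to the
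semi-direct product depends only on the $S_N$-conjugacy class of $\rho$. By (\ref{conj}) it depends only on
$\Delta=\ker\rho$. The number of homomorphisms with kernel $\Delta$ is $i_G(\Gamma/\Delta) = i_H(\Gamma/\Delta)$.
\end{proof}

\section{Odd primes}
In this section $p$ is odd. A {\em $p$-complement} is a $p'$-subgroup whose index is a power of $p$. The image of a
$p$-complement in a quotient is a $p$-complement, and so is its intersection with a normal subgroup.

Guralnick \cite[Theorem 1]{gu} determined the proper subgroups of prime power index in non-abelian simple groups. They are:
\begin{itemize}
\item $A_{n-1}\subset A_n$, where $n$ is a prime power;
\item the stabilisers of points and hyperplanes in $PSL_n(q)$, where $(q^n-1)/(q-1)$ is a prime power;
\item $A_5\subset PSL_2(11)$, $M_{10}\subset M_{11}$, $M_{22}\subset M_{23}$ and $2^4\rtimes A_5\subset PSU_4(2)$.
\end{itemize}
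\begin{lem}\label{two}
Let $S$ be a non-abelian simple group with a solvable $p$-complement. Then all $p$-complements of $S$ are
self-normalising. Moreover, there is a prime $r\neq p$ such that each Sylow $r$-subgroup of $S$ lies in exactly two
$p$-complements.
\end{lem}
\begin{proof}
A solvable subgroup of odd index occurs in the list only if $S$ is $PSL_2(q)$ with $q\geq 4$ even and $q+1$ a power of $p$
(this includes $A_5$), or $PSL_3(2)$ with $p=7$, or $PSL_3(3)$ with $p=13$.

In the first case the $p$-complements are the stabilisers of points of the projective line. For a prime $r$ dividing $q-1$,
a Sylow $r$-subgroup fixes exactly two points. In the other two cases the $p$-complements are the stabilisers of points and
of lines in the projective plane. Take $r$ to be the characteristic. A Sylow $r$-subgroup then fixes exactly one point and
one line. All these stabilisers are maximal subgroups of $S$, so they are self-normalising.
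\end{proof}

For a prime $r\neq p$ let $\nu_r(H)$ be the number of $p$-complements of $H$ that contain a given Sylow $r$-subgroup $R$.
\begin{lem}\label{par}
Let $B$ be a minimal normal subgroup of $H$.
\begin{enumerate}
\item If $B$ is abelian, then $\nu_r(H)\equiv\nu_r(H/B) \pmod 2$.
\item If $B\simeq S^k$ with $S$ and $r$ as in lemma \ref{two}, then $\nu_r(H)$ is even.
\end{enumerate}
\end{lem}
\begin{proof}
The map $D\mapsto DB/B$ sends $p$-complements containing $R$ to $p$-complements containing $RB/B$. Its fibre over $H_1/B$ is
the set of $p$-complements of $H_1$ containing $R$. We show that every fibre has odd size in the first case and even size in
the second.

If $B$ is an abelian $p'$-group, the fibre is $\{H_1\}$. Suppose that $B$ is a $p$-group. By the Schur--Zassenhaus theorem the
$p$-complements of $H_1$ exist and are conjugate under $B$. By Sylow's theorem one of them, say $D$, contains $R$. Since
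$D\cap RB = R$, a conjugate $bDb^{-1}$ with $b\in B$ contains $R$ if and only if $b$ normalises $R$. So the fibre is an
orbit of the $p$-group $N_B(R)$, and its size is odd.

Now let $B = S_1\times\dots\times S_k$ with $S_i\simeq S$. Put $R_0 = R\cap B$ and $L = N_{H_1}(R_0)$. Then $R\subset L$,
and $H_1 = BL$ by the Frattini argument. Let $\Omega$ be the set of $p$-complements of $B$ containing $R_0$. Its members are
the products $E = E_1\times\dots\times E_k$, where $E_i$ is one of the two $p$-complements of $S_i$ containing
$R\cap S_i$. Replacing every $E_i$ by the other choice defines an involution $\tau$ of $\Omega$. It has no fixed points and
commutes with the action of $L$.

Each $E\in\Omega$ is self-normalising in $B$. Hence the maps $D\mapsto D\cap B$ and $E\mapsto N_{H_1}(E)$ identify the fibre
with the set of those $E\in\Omega$ that are normalised by $R$ and satisfy $H_1 = BN_{H_1}(E)$. The last condition says that
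all $L$-conjugates of $E$ are $B$-conjugate to $E$. By Sylow's theorem, members of $\Omega$ that are conjugate under $B$ are
conjugate under $L\cap B$. So the fibre consists of the $R$-fixed points of $\Omega$ whose $L$-orbit equals their
$(L\cap B)$-orbit. This set is $\tau$-invariant, so its size is even.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} for odd $p$]
Let $G$ be solvable, and let $H$ have as many $p'$-subgroups of each type as $G$. For every prime $r\neq p$ the Sylow
$r$-subgroups of $G$ and $H$ have the same order, and their numbers $n_r(G)$ and $n_r(H)$ are equal. It follows that $G$
and $H$ have equally many $p$-complements of each type. In particular $H$ has a solvable $p$-complement. Counting pairs
$R\subset D$ gives $$n_r(H)\nu_r(H) = \sum_D n_r(D),$$ summed over the $p$-complements $D$ of $H$, and likewise for $G$.
Therefore $\nu_r(H) = \nu_r(G)$. By the first part of lemma \ref{par}, this number is odd for every $r\neq p$.

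Suppose that $H$ is not solvable, and let $\bar H$ be its quotient by the solvable radical. A minimal normal subgroup of
$\bar H$ has the form $S^k$, where $S$ is non-abelian simple and has a solvable $p$-complement. Choose $r$ by lemma
\ref{two}. Then lemma \ref{par} gives $\nu_r(H)\equiv\nu_r(\bar H)\equiv 0\pmod 2$, a contradiction.
\end{proof}

\section{The prime 2}
Let $\cF$ be the class of groups $\Gamma_j = C_{2^j}\times\Gamma$ with $j\geq 0$ and $|\Gamma|$ odd. It is closed under
quotients, and it contains all cyclic groups and all groups of odd order. Like Piwek \cite{pi}, we look for a
multiplicative relation between counting functions, using $h_{G\times G'} = h_Gh_{G'}$. Three of our factors already occur
in M\"uller's example \cite{mu}:
$$K = PGL_2(7),\qquad F = C_7\rtimes C_3,\qquad X = A\Gamma L_1(8) = \F_8\rtimes F.$$

Write $e_j(S)$ for the number of solutions of $s^{2^j}=1$ in a subset $S$ of a group. Then
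\begin{equation}\label{count}
h_G(\Gamma_j) = \sum_{\rho:\Gamma\to G}e_j\big(C_G(\rho(\Gamma))\big) = \sum_{g^{2^j}=1}h_{C_G(g)}(\Gamma).
\end{equation}
Fix $\Gamma$ of odd order. Let $a$, $b$, $c$ be the numbers of surjections from $\Gamma$ onto $C_3$, $C_7$, $F$. For every
$j$ we have $$h_{C_3}(\Gamma_j) = 1+a,\qquad h_F(\Gamma_j) = f,\quad\mbox{where}\quad f = 1+7a+b+c.$$ Put $\theta_1 = 1/4$,
$\theta_2 = 1/2$, and $\theta_j = 1$ for $j\geq 3$.
\begin{lem}\label{kx}
We have $h_K(\Gamma) = h_X(\Gamma)$. For $j\geq 1$,
$$h_X(\Gamma_j) = 8f,\qquad h_K(\Gamma_j) = 8(f+21\theta_j).$$
\end{lem}
\begin{proof}
A homomorphism $\Gamma\to F$ with image $T$ has $8/|\F_8^T|$ lifts to $X$, because its lifts are conjugate under $\F_8$. The
2-elements centralising such a lift form the fixed subspace $\F_8^T$. For $T = 1,C_3,C_7,F$ this subspace has order
$8,2,1,1$. Hence $h_X(\Gamma) = 1+28a+8b+8c$, and (\ref{count}) gives $h_X(\Gamma_j) = 8f$ for $j\geq1$.

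Every non-identity element of $K$ lies in exactly one of 8 subgroups $C_7$, 28 split tori $C_6$ and 21 non-split tori
$C_8$. So $K$ has 49 involutions, 42 elements of order 4 and 84 elements of order 8. This gives
$e_j(K) = 8+168\theta_j$ for $j\geq 1$. The non-trivial subgroups of odd order are 28 copies of $C_3$, 8 copies of $C_7$ and
8 copies of $F$. Their centralisers are $C_6$, $C_7$ and 1 respectively. Thus $h_K(\Gamma) = 1+28a+8b+8c$, and for $j\geq 1$
\begin{equation}
h_K(\Gamma_j) = e_j(K)+56a+8b+8c = 8f+168\theta_j.
\tag*{\qedhere}
\end{equation}
\end{proof}

It remains to produce the factor $f+21\theta_j$ from a solvable group. We first realise the ratios $\theta_j$ in a 2-group.
\begin{lem}\label{u}
There is a group $U$ of order 128 with a subgroup $U^+$ of index 2 such that
$e_j(U\setminus U^+) = \theta_j\,e_j(U^+)$ for all $j\geq 1$.
\end{lem}
\begin{proof}
Let $U_1$ be the central product $D_{16}\circ C_4$. Its elements are $d$ and $di$, where $d\in D_{16}$, $i$ is central, and
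$i^2$ is the central involution of $D_{16}$. Let $U_1^+ = D_8\circ C_4$. Let $U_2 = D_8$, and let $U_2^+$ be a Klein
four-subgroup of it.

The group $D_8$ has six elements of square 1 and two of square $i^2$. The set $D_{16}\setminus D_8$ consists of four
involutions and four elements of order 8. We obtain the following counts.
$$\begin{array}{c|cccc}
 & U_1^+ & U_1\setminus U_1^+ & U_2^+ & U_2\setminus U_2^+\\ \hline
e_1 & 8 & 4 & 4 & 2\\
e_2 & 16 & 8 & 4 & 4\\
e_j,\ j\geq3 & 16 & 16 & 4 & 4
\end{array}$$
Let $U\subset U_1\times U_2$ consist of the pairs with both or neither of their components in the marked subgroups, and let
$U^+ = U_1^+\times U_2^+$. The counts are then $32,64,64$ for $U^+$ and $8,32,64$ for $U\setminus U^+$.
\end{proof}

Realise $F$ as the group of maps $x\mapsto\alpha x+\beta$ of $\F_7$ with $\alpha^3=1$. Let $D = C_3\times F$. Let $\sigma$ be
the automorphism of $D$ that inverts $C_3$ and conjugates $F$ by $x\mapsto -x$. Its fixed subgroup $D^\sigma$ has order 3.
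Let $U$ act on $D$ through $U/U^+ = \langle\sigma\rangle$, and put $Y = D\rtimes U$.
\begin{lem}\label{y}
We have $h_Y(\Gamma) = (1+a)f$. For $j\geq1$, $$h_Y(\Gamma_j) = e_j(U^+)(1+a)(f+21\theta_j).$$
\end{lem}
\begin{proof}
Every homomorphism $\Gamma\to Y$ lands in $D$, which gives the first formula. For the second we use the last sum in
(\ref{count}). Let $y = du$ with $d\in D$ and $u\in U$.

If $u\in U^+$, then $y^{2^j}=1$ means that $d=1$ and $u^{2^j}=1$. Such an element centralises $D$ and contributes $(1+a)f$.

If $u\notin U^+$, then $y^2 = d\sigma(d)u^2$ and $u^2$ centralises $D$. So $y^{2^j}=1$ means that $\sigma(d) = d^{-1}$ and
$u^{2^j}=1$. We apply the square root argument for an involutory automorphism (see, for example, \cite[Lemma 6.1]{da}). If
$\sigma$ inverts $d$, it also inverts the unique square root $s$ of $d$. Then $d = s\sigma(s)^{-1}$ and $y = sus^{-1}$. So the
solutions lying over a given $u$ with $u^{2^j}=1$ are the $|D:D^\sigma| = 21$ conjugates of $u$ under $D$. Each has
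centraliser of order 3 in $D$ and contributes $1+a$. Lemma \ref{u} now gives the formula.
\end{proof}

\begin{theo}\label{pair}
The solvable group $G_0 = X\times Y$ and the non-solvable group $$H_0 = PGL_2(7)\times C_3\times F\times U^+$$ have order
$2^{10}3^37^2$ and are $\cF$-equivalent. In particular they have equally many elements of each order, and equally many
subgroups isomorphic to any given group of odd order.
\end{theo}
\begin{proof}
The orders are $168\cdot 63\cdot 128$ and $336\cdot 63\cdot 64$. For $j=0$, lemmas \ref{kx} and \ref{y} give
$$h_{G_0}(\Gamma) = h_X(\Gamma)(1+a)f = h_K(\Gamma)(1+a)f = h_{H_0}(\Gamma).$$ For $j\geq 1$ they give
$$h_{G_0}(\Gamma_j) = 8f\cdot e_j(U^+)(1+a)(f+21\theta_j) = 8(f+21\theta_j)\cdot(1+a)\cdot f\cdot e_j(U^+) =
h_{H_0}(\Gamma_j).$$ The last statement follows from lemma \ref{inv}.
\end{proof}
This proves theorem \ref{main} for $p=2$.

\section{Conjugacy class sizes}
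In this section we extend $G_0$ and $H_0$ by a common 2-group so that their class sizes nearly agree. We work in the ring
with $\Z$-basis $[n]$, $n\geq1$, and product $[m][n] = [mn]$. We write $t = [2]$. For a group $G$ put
$$\Phi_G = \sum_g\big[\,|C_G(g)|\,\big],$$ summed over representatives $g$ of the conjugacy classes.

A {\em pair} in a group $Q$ is a couple $(q,T)$, where $T$ is a subgroup of $Q$ and $q$ lies in the centre of $T$. We call it
{\em even} or {\em odd} according to the parity of $|T:\langle q\rangle|$. With $\mu$ the M\"obius function of the subgroup
lattice, define $$\psi(q,T) = \sum_{\langle q\rangle\subset S\subset T}\mu(S,T)\,|S|\,\big[\,|S|\,\big].$$ If $T$ acts on a
2-group $P$, define $$f_P(q,T) = \sum_g\big[\,|C_P(g)|\,\big]\in\Z[t].$$ Here $g$ runs over representatives of the
$T$-invariant $P$-conjugacy classes in the coset $Pq\subset P\rtimes T$. Note that $f_{P\times P'} = f_Pf_{P'}$.
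\begin{lem}\label{form}
If $Q$ acts on a 2-group $P$, then $$|Q|\,\Phi_{P\rtimes Q} = \sum_{(q,T)}\psi(q,T)f_P(q,T).$$ If $G,H\subset S_N$ are
$\cF$-equivalent of order $N$ and $S_N$ acts on $P$, then the odd pairs contribute equally to the sums for $G$ and for $H$.
\end{lem}
\begin{proof}
The classes of $P\rtimes Q$ correspond to the $Q$-orbits on its $P$-conjugacy classes. Let $S\subset Q$ be the stabiliser of
the $P$-class of $g\in Pq$. Then $\langle q\rangle\subset S\subset C_Q(q)$, the orbit has length $|Q:S|$, and the centraliser
of $g$ has order $|S||C_P(g)|$. So $|Q|\Phi_{P\rtimes Q}$ is the sum of $|S|\,[\,|S|\,]\,[\,|C_P(g)|\,]$ over all
$P$-classes. By M\"obius inversion $|S|\,[\,|S|\,] = \sum_{\langle q\rangle\subset T\subset S}\psi(q,T)$, and the formula
follows.

If $(q,T)$ is odd, then $T$ has a central cyclic Sylow 2-subgroup, so $T\in\cF$. By lemma \ref{inv} the odd pairs of $G$ can be
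matched with isomorphic odd pairs of $H$. Matched pairs have the same $\psi$. By (\ref{conj}) they also have the same $f_P$.
\end{proof}

The next two lemmas let us remove the even pairs modulo a prime. In both, $\kappa$ is a finite field of odd characteristic
$\ell$.
\begin{lem}\label{lin}
Let $z\in\kappa$ with $z\neq 0,1$. There are finite $\F_2$-spaces $A,X_0,Z_0$ and a linear map $A\to\Hom(X_0,Z_0)$ such that
$\sum_{u\in A}z^{\dim\coker u} = 0$.
\end{lem}
\begin{proof}
The minimal polynomial of $z$ over $\F_\ell$ is prime to $x-1$. So some polynomial over $\F_\ell$ takes the value $-1$ at $z$
and the value $0$ at $1$. Hence $-1$ is a sum of powers of $z$ whose number of terms is divisible by $\ell$. We may add any
multiple of $\ell$ terms equal to 1. Thus, for $A = \F_2^m$ with $m$ large and $\ell\mid 2^m-1$, there are integers
$n(v)\geq0$, indexed by the non-zero $v\in A$, with $\sum_v z^{n(v)} = -1$. Choose $n(0)\geq0$ so that
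$n = \sum_{v\in A}n(v)$ satisfies $z^n=1$.

For $v\in A$ consider the block in which $u\in A$ acts as the map $\F_2\to A/\langle v\rangle$, $1\mapsto u$. This map has
rank 1 unless $u\in\{0,v\}$. Take the direct sum of $n(v)$ copies of this block over all $v\in A$. A non-zero $u$ then has rank
$n-n(u)$. The sum in question is $z^{\dim Z_0}\big(1+\sum_{u\neq0}z^{n(u)-n}\big) = 0$.
\end{proof}

\begin{lem}\label{kill}
Let $(q,T)$ be an even pair and let $t_0\in\kappa$ be non-zero. Then $T$ acts on some 2-group $P$ so that the polynomial
$f_P(q,T)$ vanishes at $t_0$.
\end{lem}
\begin{proof}
We let $T$ act through the group $\bar T = T/\langle q\rangle$, which has even order. Then $f_P(q,T)$ is a sum over the
$\bar T$-invariant conjugacy classes of $P$. We take $P = B\rtimes A$ with $A$ and $B$ elementary abelian and $\bar T$
acting trivially on $A$. The classes in a coset $Bu$ correspond to the $A$-orbits on $B_u = B/(u-1)B$. A one-point orbit
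corresponds to a class with centraliser of order $|A||B_u|$.

Let $\pi:W\to W'$ be a surjection of $\F_2[\bar T]$-modules with $\pi(W^{\bar T}) = 0$, and put
$$z = |W'^{\bar T}|\,t_0^{\dim W'}\in\kappa.$$ Suppose that $z\neq1$, and take $A,X_0,Z_0$ from lemma \ref{lin}. Let
$$B = (W\otimes X_0)\oplus(W'\otimes Z_0),\qquad u(w,w') = \big(w,\ w'+(\pi\otimes u)w\big).$$ Then
$B_u = (W\otimes X_0)\oplus(W'\otimes\coker u)$. The component $w$ is constant on an $A$-orbit. If the orbit is
$\bar T$-invariant, then $w$ is fixed by $\bar T$ and is therefore killed by $\pi\otimes 1$, so the orbit is a single point.
Thus the invariant orbits are exactly the $\bar T$-fixed points of $B_u$. The value of $f_P(q,T)$ at $t_0$ is then a constant
multiple of $\sum_u z^{\dim\coker u} = 0$.

If $2t_0\neq1$, take for $\pi$ the augmentation $\F_2[\bar T]\to\F_2$. It kills the norm element $\eta = \sum_{g\in\bar T}g$,
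and $z = 2t_0\neq1$.

Suppose that $2t_0=1$ and that $\bar T$ has no subgroup of index 2. Then $\F_2[\bar T]/\langle\eta\rangle$ has no non-zero
fixed vectors. Indeed, a vector $w$ fixed modulo $\eta$ defines a homomorphism $g\mapsto gw-w$ to $\langle\eta\rangle$, which
must be trivial. The image of the augmentation ideal is a submodule of codimension 1, again without non-zero fixed vectors.
Since $t_0\neq1$, one of these two modules $W$ has $t_0^{\dim W}\neq1$. Take for $\pi$ its identity map.

Finally suppose that $2t_0=1$ and that $\bar T$ has a quotient $C_2$. Here we use a different $B$. Choose $r\geq2$ with
$2^r=1$ in $\kappa$. Let $E = \F_{2^{r+1}}$ act on $B = E\oplus E$ by $u(x,y) = (x,y+ux)$. Let $A\subset E$ be a subspace of
dimension $r-1$, and let the generator of $C_2$ act as an element $u_0\in E\setminus A$. For non-zero $u\in A$, the space
$B_u\simeq E$ is fixed pointwise by $A$ and $u_0$. For $u=0$, the orbit $(x,y+Ax)$ is invariant exactly when $x=0$. Hence
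$$f_P(q,T) = 2^{r+1}t^{2r}\,(2^{r-1}-1+t^{r+1}).$$ At $t_0$ the last factor is $\frac12-1+\frac12 = 0$.
\end{proof}

Let $c_G(n)$ denote the number of conjugacy classes of size $n$ in $G$.
\begin{theo}\label{cls}
Let $M\geq1$ be odd, let $k\geq1$, and let $\varepsilon>0$. There are a solvable group $G$ and a non-solvable group $H$ of
the same order $2^s3^37^2$ which are $\cF$-equivalent and satisfy the following conditions, for every divisor $d$ of
$3^37^2$ and every integer $j$:
\begin{gather}
\sum_i\big|c_G(2^id)-c_H(2^id)\big|\leq\varepsilon\sum_i c_G(2^id),\label{a1}\\
\sum_n n\,\big|c_G(n)-c_H(n)\big|\leq\varepsilon|G|,\label{a2}\\
\sum_{i\equiv j\ ({\rm mod}\ k)}\big(c_G(2^id)-c_H(2^id)\big)\equiv0\pmod M.\label{a3}
\end{gather}
\end{theo}
\begin{proof}
Put $M' = 3^37^2M$ and $N_0 = |G_0|$. Consider the finite ring $\Lambda = \Z[t]/(M',t^k-1)$. Its residue fields have odd
characteristic, and $t$ is a unit in it.

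For each even pair $(q,T)$ of $G_0$ or $H_0$ and each maximal ideal of $\Lambda$, lemma \ref{kill} gives a 2-group $P'$ with
$T$-action such that $f_{P'}(q,T)$ lies in that ideal. Coinduce $P'$ from $T$ to $S_{N_0}$. As a $T$-group, the result has
$P'$ as a direct factor. Let $P''$ be the product of all these coinduced groups. By multiplicativity, $f_{P''}(q,T)$ lies in
every maximal ideal of $\Lambda$ for every even pair, so it is nilpotent. Hence some direct power $P$ of $P''$ has
$f_P(q,T)=0$ in $\Lambda$ for all even pairs.

Put $G_1 = P\rtimes G_0$ and $H_1 = P\rtimes H_0$. By lemma \ref{form}, $N_0(\Phi_{G_1}-\Phi_{H_1})$ vanishes modulo
$(M',t^k-1)$. The quotient of our ring by $t^k-1$ is a free abelian group, and the odd part of $N_0$ is $M'/M$. Therefore
\begin{equation}\label{cong}
\Phi_{G_1}\equiv\Phi_{H_1}\quad\mbox{modulo}\ (M,t^k-1).
\end{equation}

Let $N = |G_1|$, and let $V$ be the sum of $m$ copies of the permutation $S_N$-module $\F_2^N$. Put $G = V\rtimes G_1$ and
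$H = V\rtimes H_1$. These groups are $\cF$-equivalent by two applications of proposition \ref{ext}. The $V$-classes in $Vq$ form
the space of coinvariants of $q$. This is a sum of $m$ permutation modules on the set of $\langle q\rangle$-orbits, so
\begin{equation}\label{fv}
f_V(q,T) = 2^{mN/|T|}\,t^{mN/|\langle q\rangle|}.
\end{equation}
Take $m$ divisible by $k$ and by the order of 2 modulo $M'$. Then $f_V(q,T)=1$ in $\Lambda$, as for the trivial group. Lemma
\ref{form} now gives $\Phi_G\equiv\Phi_{G_1}$ and $\Phi_H\equiv\Phi_{H_1}$ modulo $(M,t^k-1)$. Together with (\ref{cong})
this proves (\ref{a3}).

Now let $m$ grow, keeping $G_1$ and $H_1$ fixed. By lemma \ref{form}, only even pairs contribute to $\Phi_G-\Phi_H$. Let
$e = 3^37^2/d$. An even pair contributes to centraliser orders with odd part $e$ only if $2e$ divides $|T|$. By (\ref{fv}) the
left side of (\ref{a1}) is therefore $O(2^{mN/(2e)})$. On the other hand, $G_1$ contains $F\times F\times C_3$, and so it has a
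subgroup $T$ of order $e$. There are $2^{mN/e}-O(2^{mN/(2e)})$ vectors in $V$ whose stabiliser in $G_1$ is exactly $T$. Each
lies in a class of size $N/e$, whose odd part is $d$. This proves (\ref{a1}) for large $m$.

Finally, let $(q,T)$ be an even pair with $q$ of order $o$. Since $|T|\geq 2o$, its contribution to the multiplicities is
$O(2^{mN/(2o)})$. It concerns only classes of size at most $|G|\,2^{-mN/o}$. So the left side of (\ref{a2}) is
$O(2^{-m/2}|G|)$, which proves (\ref{a2}) for large $m$.
\end{proof}

The odd part of the group order in theorem \ref{cls} does not depend on $M$. So the congruences (\ref{a3}) are not the
trivial ones obtained by multiplying both groups by $C_M$. Whether the left side of (\ref{a2}) can be made zero remains open.

\end{document}
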